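\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\bar z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}

\title[Elementary methods in the thin-obstacle problem]{Elementary methods in the two-dimensional non-linear thin-obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Philippis, Spolaor and Velichkov on the branch points of the planar non-linear thin-obstacle problem. It rests on Stokes' formula and Liouville's theorem, and uses neither the measurable Riemann mapping theorem nor any regularity theorem for variational inequalities. The quasi-conformal change of variables at a branch point is given by an explicit formula. It is asymptotic to the identity when the Hessian of the integrand satisfies a Dini condition at the origin, and an example shows that this last property can fail for integrands that are only $C^2$.
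\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the structure theorem of De Philippis, Spolaor and Velichkov \cite[Theorem 1.1]{DSV} for the non-linear thin-obstacle problem in the plane. The theorem says that branch points are isolated and that, near each of them, the solution is the real part of a half-integer power of a quasi-conformal coordinate.

The question comes from the one-phase Bernoulli problem with positivity set confined to a half-plane. There the free boundary is $C^{1,1/2}$ up to the wall \cite{CS}, but this does not limit the number of times it leaves the wall. As shown in \cite{DSV}, a hodograph transform turns the points of detachment into branch points of a thin-obstacle problem with integrand $(x^2+y^2)/(2+2y)$.

\smallskip
For the Laplacian the theorem is due to Lewy \cite{L}. The proof in \cite{DSV} combines Frehse's $H^2$ estimate \cite{F} with two applications of Sto\"ilow's factorization, hence of the measurable Riemann mapping theorem (see \cite[Chapter 5]{AIM}), and with the compactness theory of quasi-conformal maps. Ferreri, Spolaor and Velichkov \cite{FSV1} later bounded the number of contact intervals by solving one Beltrami equation, which reduces the problem to Lewy's theorem. Their argument allows measurable coefficients, and for analytic integrands they obtain the expansion at branch points from monotonicity formulas and an epiperimetric inequality. A frequency function approach, valid in all dimensions for analytic data, is developed in \cite{FSV2}.

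\smallskip
We do not solve any Beltrami equation, and we do not use the linear case. The idea is that everything can be read off the complex gradient $Q$ of the solution. Stokes' formula shows that each zero of $Q^2$ is isolated and has a winding number $m\ge1$, and then that the argument of $Q$ is bounded near it. By Liouville's theorem, $Q$ is therefore $z^{m/2}$ times a slowly varying factor. One integration gives the change of variables and the exponent $k=m+2\ge3$.

\subsection{Non-linear thin-obstacle problem}
We identify $\R^2$ with $\C$, write $z=x+iy$, and set $B_r^+:=B_r\cap\{y>0\}$ and $B_r':=B_r\cap\{y=0\}$. Let $\F\in C^2(\R^2)$, with partial derivatives $\F_1,\F_2$, satisfy
\begin{equation}\label{e:F}
\nabla\F(0)=0\qquad\text{and}\qquad\nabla^2\F(0)=\mathrm{Id}.
\end{equation}
Using the operator norm, we put $\omega(t):=\max_{|p|\le t}\|\nabla^2\F(p)-\mathrm{Id}\|$. A \emph{solution} is a function $U\in C^1(B_1^+\cup B_1')$ such that
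\begin{align}
\operatorname{div}\big(\nabla\F(\nabla U)\big)=0&\quad\text{weakly in }B_1^+,\label{e:pde}\\
U\ge0,\quad \F_2(\nabla U)\le0,\quad U\,\F_2(\nabla U)=0&\quad\text{on }B_1'.\label{e:bc}
\end{align}
Its set of branch points is $\mathcal S(U):=\{z\in B_1': U(z)=0,\ \nabla U(z)=0\}$.

\begin{theorem}[Structure of the branch points]\label{t:main}
Let $\F\in C^2(\R^2)$ satisfy \eqref{e:F} and let $U\not\equiv0$ be a solution.
\begin{enumerate}[\rm(a)]
\item The set $\mathcal S(U)$ is locally finite in $B_1'$.
\item Let $z_0\in\mathcal S(U)$, and translate so that $z_0=0$. There are a radius $r>0$, an integer $k\ge3$, a real number $a\ne0$, and a quasi-conformal homeomorphism $\Psi\in W^{1,2}(B_r;\C)$ onto an open set $\Omega\subset B_1$, with $\Psi(0)=0$ and $\Psi(\bar z)=\overline{\Psi(z)}$, such that
\begin{equation}\label{e:rep}
U(z)=\Re\Big(\Phi\big(\Psi(z)\big)^{1/2}\Big)\quad\text{in }B_r^+\cup B_r',\qquad \Phi(\zeta):=a\zeta^k,
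\end{equation}
for a continuous choice of the square root. Moreover,
\begin{equation}\label{e:weak}
\Psi(\rho z)/\Psi(\rho)\to z\quad\text{locally uniformly in $\C$, as }\rho\to0^+.
\end{equation}
\item If $\int_0^1\omega(t)\,\frac{dt}t<\infty$, then $\Psi$ can be chosen so that
\begin{equation}\label{e:strong}
|\Psi(z)-z|=o(|z|),
\end{equation}
and $|z|^{1-k/2}|\nabla U(z)|$ has a finite positive limit as $z\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{DSV}]
We refer to the arXiv version of \cite{DSV}. The hypotheses above differ from those stated there in two points, and in both the statement is false without a change. First, $U\equiv0$ has to be excluded. Second, \eqref{e:strong} is asserted there for all $\F\in C^2$, whereas the rescaling argument given for it proves \eqref{e:weak}. All the other conclusions are proved here for every $\F\in C^2$. The Dini condition in (c) holds as soon as $\F$ is $C^{2,\alpha}$ near the origin, so it covers the application to the Bernoulli problem.
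\end{remark}

The next result justifies the second change. It plays no role in the proof of Theorem~\ref{t:main}. We write $A\asymp B$ when $A/B$ stays between two positive constants.

\begin{theorem}[A logarithmic branch point]\label{t:example}
There are $\F\in C^2(\R^2)$ satisfying \eqref{e:F} and a solution $U$, with $0\in\mathcal S(U)$, such that
\[
\sup_{B_\rho^+}|U|\asymp\rho^{3/2}|\log\rho|^{-1/12}\qquad\text{as }\rho\to0.
\]
In particular, $U$ is not of the form $\Re\big(\Phi(\Psi)^{1/2}\big)$ with $\Phi$ holomorphic, $\Phi(0)=0$, and $\Psi$ satisfying \eqref{e:strong}.
\end{theorem}

Several ingredients are borrowed. The maps $P$ and $Q$ below, and the device of squaring and reflecting, are taken from \cite{DSV}. Lemma~\ref{l:osc} is the Courant--Lebesgue argument, and Lemma~\ref{l:Q} uses tangential difference quotients as in \cite{F}. Lemma~\ref{l:zeros} is a planar case of Reshetnyak's discreteness theorem, and we follow his plan of first showing that the zero set is small and then using the degree (see \cite{R,OZ}). Part (c) is an analogue of the Teichm\"uller--Wittich--Belinski\u{\i} theorem (see \cite{S}). None of these results is assumed: we prove what we need.

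\section{Proof of the structure theorem}

\subsection{Notation and two basic estimates}
For a map $h=u+iv$ we write
\[
|Dh|^2=|\nabla u|^2+|\nabla v|^2=2|\dz h|^2+2|\db h|^2,\qquad du\wedge dv=J_h=|\dz h|^2-|\db h|^2.
\]
In this note $h$ is called \emph{quasi-regular} in an open set $G$ if it is continuous, belongs to $W^{1,2}_{loc}(G)$, and $|\db h|\le\frac12|\dz h|$ almost everywhere. This property is preserved when we apply a holomorphic function to $h$, and it implies
\begin{equation}\label{e:dist}
|Dh|^2\le4J_h.
\end{equation}
Our main tool is Stokes' formula: if $v\in W^{1,2}_{loc}(G)$ and $\varphi\in W^{1,2}(G)$ has compact support in $G$, then
\begin{equation}\label{e:stokes}
\int_G d\varphi\wedge dv=0.
\end{equation}
By a partition of unity, \eqref{e:stokes} also holds if $v$ is defined only locally, up to additive constants. The same then goes for the next lemma.

\begin{lemma}[Caccioppoli inequality]\label{l:cacc}
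Let $h=u+iv$ be quasi-regular in $G$. Take either $w=u$ and $E=G$, or $w=(u-c)_+$ and $E=\{u>c\}$ with $c\in\R$. Let $\eta\in C_c^\infty(\R^2)$ be such that $\eta Dh\in L^2(E)$ and $\int_Gd(\eta^2w)\wedge dv\le0$; both conditions hold if $\eta^2w$ has compact support in $G$. Then
\[
\int_E\eta^2|Dh|^2\le64\int_Gw^2|\nabla\eta|^2.
\]
\end{lemma}

\begin{proof}
By \eqref{e:dist} and the hypothesis,
\[
\frac14\int_E\eta^2|Dh|^2\le\int_G\eta^2\,dw\wedge dv\le-2\int_G\eta w\,d\eta\wedge dv\le2\|w\nabla\eta\|_{L^2(G)}\|\eta Dh\|_{L^2(E)}.\qedhere
\]
\end{proof}

\begin{lemma}[Equicontinuity]\label{l:osc}
Let $h$ be quasi-regular in $B_{2R}$, with $|\Im h|\le M$. Then, for $0<\delta<R$ and an absolute constant $C$,
\[
\big(\diam h(B_\delta)\big)^2\log\frac R\delta\le2\pi\int_{B_R}|Dh|^2\le CM^2.
\]
\end{lemma}

\begin{proof}
The second inequality is Lemma~\ref{l:cacc} for $-ih$. For the first, let $\delta<\rho<R$ and $c>\max_{\partial B_\rho}\Re h$. Lemma~\ref{l:cacc}, with $G=B_\rho$ and $\eta=1$ on $G$, gives $(\Re h-c)_+=0$ in $B_\rho$. The same applies to $e^{i\alpha}h$ for all real $\alpha$, so $h(B_\rho)$ lies in the convex hull of $h(\partial B_\rho)$. Thus, for almost every $\rho$,
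\[
\big(\diam h(B_\delta)\big)^2\le\Big(\int_{\partial B_\rho}|Dh|\Big)^2\le2\pi\rho\int_{\partial B_\rho}|Dh|^2.
\]
Divide by $\rho$ and integrate over $(\delta,R)$.
\end{proof}

\subsection{The branch points are isolated}
Here we prove Theorem~\ref{t:main} (a). By \eqref{e:pde}, there is $V\in C^1(B_1^+\cup B_1')$ with $\partial_xV=-\F_2(\nabla U)$ and $\partial_yV=\F_1(\nabla U)$. We set
\[
P:=U+iV,\qquad Q:=\partial_xP=\partial_xU-i\F_2(\nabla U),\qquad\eps:=\omega(|\nabla U|).
\]
Regarding vectors as complex numbers, we have
\begin{equation}\label{e:dP}
2\,\db P=\nabla U-\nabla\F(\nabla U),\qquad 2\,\overline{\dz P}=\nabla U+\nabla\F(\nabla U).
\end{equation}
Since $|\nabla\F(p)-p|\le\omega(|p|)|p|$, wherever $\eps\le\frac12$ we get
\begin{equation}\label{e:P}
|\db P|\le\eps|\dz P|\qquad\text{and}\qquad\big||Q|-|\nabla U|\big|\le\eps|\nabla U|.
\end{equation}

\begin{lemma}\label{l:Q}
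Let $z_0\in B_1^+\cup B_1'$ be a zero of $\nabla U$, and set $G_r:=B_r(z_0)\cap\{y>0\}$. For small $r$, we have $Q\in W^{1,2}(G_r)$ and $|\db Q|\le\eps|\dz Q|$ almost everywhere in $G_r$.
\end{lemma}

\begin{proof}
Choose $r$ so that $B_{4r}(z_0)\Subset B_1$ and $\eps\le\frac12$ in $G_{4r}$. For $0<t<r$ and $z\in G_{3r}$, let
\[
h_t(z)=u+iv:=\frac{P(z+t)-P(z)}t=\int_0^1Q(z+\lambda t)\,d\lambda.
\]
Put $p=\nabla U(z+t)$, $q=\nabla U(z)$ and $\eps_t:=\max\{\eps(z),\eps(z+t)\}$. By the mean value inequality, $|\nabla\F(p)-\nabla\F(q)-(p-q)|\le\eps_t|p-q|$. Hence \eqref{e:dP} gives
\begin{equation}\label{e:ht}
|\db h_t|\le\eps_t\frac{|p-q|}{2t}\le\eps_t|\dz h_t|,
\end{equation}
and $h_t$ is quasi-regular. On the real axis, \eqref{e:bc} reads $U\ge0$, $\partial_xV\ge0$, $U\partial_xV=0$, so that
\[
t^2\,u\,\partial_xv=-U(x+t)\,\partial_xV(x)-U(x)\,\partial_xV(x+t)\le0.
\]
Take $\eta\in C_c^\infty(B_{3r}(z_0))$ equal to $1$ on $B_{2r}(z_0)$. By Green's formula,
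\[
\int_{G_{3r}}d(\eta^2u)\wedge dv=\int_{\{y=0\}}\eta^2u\,\partial_xv\,dx\le0.
\]
The maps $h_t$ are uniformly bounded, so by Lemma~\ref{l:cacc} they are bounded in $W^{1,2}(G_{2r})$. As $h_t\to Q$ uniformly, $Q\in W^{1,2}(G_{2r})$. The integral formula for $h_t$ now shows that $h_t\to Q$ strongly in $W^{1,2}(G_r)$, and we can let $t\to0$ in \eqref{e:ht}.
\end{proof}

On $B_1'$ we have $\F_2(\nabla U)=0$ where $U>0$, while $\partial_xU=0$ where $U=0$, because $U\ge0$. Thus $Q^2$ is real on $B_1'$, and the function
\[
f(z):=Q(z)^2\quad\text{if }y\ge0,\qquad f(z):=\overline{f(\bar z)}\quad\text{if }y<0,
\]
is continuous in $B_1$. Extend $\eps$ evenly in $y$. By Lemma~\ref{l:Q}, near every zero of $\nabla U$ in $B_1^+\cup B_1'$ the map $f$ is quasi-regular and
\begin{equation}\label{e:f}
|\db f|\le\eps|\dz f|.
\end{equation}
By \eqref{e:P}, $f$ and $\nabla U$ have the same zeros near such a point.

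\begin{lemma}[Zeros]\label{l:zeros}
Let $f\not\equiv0$ be bounded and quasi-regular in $B_r$, with $f(0)=0$. Then $0$ is an isolated zero of $f$, and the winding number $m$ of $f$ on small circles around it is at least $1$.
\end{lemma}

\begin{proof}
We may assume $|f|\le1$. In $G:=\{f\ne0\}$, the local branches of $\log f=u+iv$ are quasi-regular. For $N\in\mathbb N$ let $w_N:=(\log|f|+N)_+\in W^{1,2}_{loc}(B_r)$, so that $0\le w_N\le N$.

\smallskip
\noindent\textbf{Step 1.} \emph{Almost every circle $\partial B_\rho$, $0<\rho<r$, is contained in $G$.}
For $\eta\in C_c^\infty(B_r)$, the function $\eta^2w_N$ has compact support in $G$. By Lemma~\ref{l:cacc}, the sequence $w_N/N$ is bounded in $W^{1,2}_{loc}(B_r)$. It converges at every point to the indicator function $\mathbf 1_G$. Hence $\mathbf 1_G\in W^{1,2}_{loc}(B_r)$, and since $G$ is open and non-empty, $\mathbf 1_G=1$ almost everywhere. By Fatou's lemma, for almost every $\rho$ a subsequence of $w_N/N$ is bounded in $W^{1,2}(\partial B_\rho)$, and is therefore equicontinuous on $\partial B_\rho$. So, on almost every circle, $\mathbf 1_G$ is continuous and equal to $1$ almost everywhere, hence everywhere.

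\smallskip
\noindent\textbf{Step 2.} \emph{Counting.}
Call $\rho$ good if $\partial B_\rho\subset G$, and let $n(\rho)$ be the winding number of $f$ on this circle. For large $N$, the function $\chi:=\min\{w_N,1\}$ equals $1$ near $\partial B_\rho$. Apply \eqref{e:stokes} to $\varphi=\eta\chi$, where $\eta$ is a radial cut-off equal to $1$ on $B_\rho$ and supported in a slightly larger disk. We obtain
\[
2\pi n(\rho)=\int_{B_\rho}d\chi\wedge dv,\qquad\text{where}\quad d\chi\wedge dv\ge\tfrac14|\nabla\chi|^2\quad\text{by \eqref{e:dist}}.
\]
As $\chi(0)=0$, the function $\chi$ is not constant in $B_\rho$, so $n(\rho)\ge1$. Now fix a good $\rho$ at which the integer $n(\rho)$ takes its least value $m$. If $\rho'<\rho$ is good and $N$ is large enough for both radii, then
\[
\frac14\int_{B_\rho\setminus B_{\rho'}}|\nabla\chi|^2\le2\pi\big(n(\rho)-n(\rho')\big)\le0.
\]
Thus $\chi\equiv1$ in this annulus, and $f$ has no zeros there. By Step 1, $\rho'$ can be taken arbitrarily small.
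\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main} (a)]
Let $Z$ be the relative interior of $\{\nabla U=0\}$ in the connected set $B_1^+\cup B_1'$. By Lemma~\ref{l:zeros}, every zero of $\nabla U$ outside $Z$ is isolated. Hence $Z$ is also relatively closed. If $Z$ is the whole set, then $U$ is a non-zero constant and $\mathcal S(U)=\emptyset$. Otherwise $Z=\emptyset$, and all the zeros of $\nabla U$ are isolated. Since $\mathcal S(U)$ is closed in $B_1'$, it is locally finite.
\end{proof}

\subsection{Expansion at a branch point}
We turn to Theorem~\ref{t:main} (b) and (c). Let $0\in\mathcal S(U)$, and normalize $V$ so that $P(0)=0$. Choose $r$ so that $f$ is quasi-regular near $\overline B_r$ and vanishes there only at $0$, with winding number $m\ge1$. Take the sign for which $\pm f(r)>0$. Then $\pm f/z^m$ has winding number zero, so
\[
f(z)=\pm z^me^{s(z)}\qquad\text{in }\overline B_r\setminus\{0\},
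\]
with $s$ continuous and $s(r)$ real. By uniqueness of this logarithm, $s(\bar z)=\overline{s(z)}$. In particular, $s$ is real on both half-axes.

\begin{lemma}[Slow variation]\label{l:slow}
As $\rho\to0^+$, the functions $s_\rho(z):=s(\rho z)-s(\rho)$ converge to $0$ locally uniformly in $\C\setminus\{0\}$. Under the Dini condition in {\rm(c)}, $s$ has a finite real limit at $0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{$\Im s$ is bounded.}
On $\overline{B_r^+}\setminus\{0\}$ consider $L=u+iv:=m\log z+s$, with $0\le\arg z\le\pi$. It is a logarithm of $\pm f$, so it is quasi-regular in $B_r^+$. Since $v$ equals $0$ or $m\pi$ on the real axis, we can fix $M>\sup_{\partial B_r^+\setminus\{0\}}|v|$. Since $u\to-\infty$ at the origin, the function $\varphi=(u+N)_+(|v|-M)_+$ has compact support in $B_r^+$. By \eqref{e:stokes},
\[
0=\int_{B_r^+}d\varphi\wedge dv=\int_{\{u>-N\}}(|v|-M)_+\,J_L\qquad\text{for every }N.
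\]
By \eqref{e:dist}, $\nabla v=0$ almost everywhere on $\{|v|>M\}$. So $(|v|-M)_+$ is constant, hence zero. Thus $\Im s$ is bounded in $B_r^+$, and by symmetry in $B_r\setminus\{0\}$.

\smallskip
\noindent\textbf{Step 2.} \emph{Blow-up.}
On any disk compactly contained in $\C\setminus\{0\}$, the maps $m\log z+s_\rho$ are quasi-regular for small $\rho$, and their imaginary parts are uniformly bounded. By Lemma~\ref{l:osc}, on every compact set $K\subset\C\setminus\{0\}$ the functions $s_\rho$ are equicontinuous and have gradients bounded in $L^2$. With \eqref{e:f}, this gives
\begin{equation}\label{e:dbar}
\|\db s_\rho\|_{L^2(K)}\le C_K\sup_{z\in K}\eps(\rho z)\to0.
\end{equation}
Since $s_\rho(1)=0$, every sequence $\rho_j\to0$ has a subsequence along which $s_\rho$ converges locally uniformly. The limit $s_0$ is holomorphic in $\C\setminus\{0\}$ and has bounded imaginary part. By Liouville's theorem $e^{is_0}$ is constant, so $s_0\equiv s_0(1)=0$. This proves the first claim.

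In particular, $|s(\lambda z)-s(z)|\le\frac13$ for $\frac12\le\lambda\le1$ and small $z$. As $m\ge1$ and $e^{1/3}<\sqrt2$, iteration yields
\begin{equation}\label{e:decay}
|f(\lambda z)|\le2\lambda^{1/2}|f(z)|\qquad\text{for }0<\lambda\le1\text{ and small }z.
\end{equation}

\noindent\textbf{Step 3.} \emph{The Dini case.}
By \eqref{e:decay} and \eqref{e:P}, $|\nabla U(z)|\le C|z|^{1/4}$. Let $\mu(\rho)\in\R$ be the mean of $s$ on $\partial B_\rho$. Integrating in polar coordinates and using \eqref{e:dbar}, we find
\[
|\mu(\rho)-\mu(\rho/2)|=\frac1\pi\bigg|\int_{B_1\setminus B_{1/2}}\frac{\db s_\rho}z\bigg|\le C\,\omega(C\rho^{1/4}).
\]
The Dini condition makes the right-hand side summable over $\rho=2^{-j}$. So $\mu(2^{-j})$ converges, and by Step 2 the function $s$ has the same limit at $0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main} (b) and (c)]
Set $k:=m+2\ge3$. We first work in $\overline{B_r^+}\setminus\{0\}$, where $Q$ is a continuous square root of $f$. For $0<\lambda\le1$,
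\[
\frac{Q(\lambda z)}{Q(z)}=\lambda^{m/2}e^{(s(\lambda z)-s(z))/2}.
\]
This ratio is positive for real $z$, is bounded by \eqref{e:decay}, and tends to $\lambda^{m/2}$ as $z\to0$ by Lemma~\ref{l:slow}. Since $Q=\dz P+\db P$, \eqref{e:P} gives $\dz P/Q\to1$ and $\db P/Q\to0$. Integrating along the segment from $0$ to $z$, we get by dominated convergence
\[
R(z):=\frac{P(z)}{zQ(z)}=\int_0^1\frac{Q(\lambda z)}{Q(z)}\,d\lambda+o(1)\ \longrightarrow\ \frac2k\qquad\text{as }z\to0.
\]
For real $z$ the term $o(1)$ is absent, so $R(z)>0$. After reducing $r$, we can use the principal logarithm to define $\sigma:=\frac1k(s+2\log R)$. Then $\sigma$ is real on the real axis and
\begin{equation}\label{e:P2}
P^2=\pm z^ke^{k\sigma}.
\end{equation}
By \eqref{e:P2}, $\sigma$ is $C^1$ away from the origin, and as $z\to0$
\begin{equation}\label{e:dsigma}
z\,\dz\sigma=\frac2{kR}\,\frac{\dz P}Q-1\to0,\qquad z\,\db\sigma=\frac2{kR}\,\frac{\db P}Q\to0.
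\end{equation}
Extend $\sigma$ by $\sigma(\bar z)=\overline{\sigma(z)}$, and reduce $r$ so that $|z|(|\dz\sigma|+|\db\sigma|)\le\frac14$ almost everywhere in $B_r$. In case (c), $\sigma$ has a real limit $\sigma_0$ at the origin by Lemma~\ref{l:slow}; otherwise put $\sigma_0:=0$. We define
\[
\Psi(z):=z\,e^{\sigma(z)-\sigma_0},\qquad\Psi(0):=0,\qquad a:=\pm e^{k\sigma_0}.
\]
Then $\Psi(\bar z)=\overline{\Psi(z)}$, and \eqref{e:P2} says that $P^2=a\Psi^k$. As $U=\Re P$, this is \eqref{e:rep}.

It remains to check the properties of $\Psi$. The function $\zeta\mapsto\sigma(e^\zeta)$ is $\frac14$-Lipschitz in the half-plane $\{\Re\zeta<\log r\}$. So $\zeta\mapsto\zeta+\sigma(e^\zeta)$ is injective, and since it commutes with translation by $2\pi i$, the map $\Psi$ is injective too. The Lipschitz bound also gives $|e^{\sigma}|\le C|z|^{-1/4}$. Hence $\Psi$ is continuous at $0$, and its derivatives
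\[
\dz\Psi=e^{\sigma-\sigma_0}(1+z\,\dz\sigma),\qquad\db\Psi=e^{\sigma-\sigma_0}\,z\,\db\sigma
\]
are in $L^2(B_r)$ and satisfy $|\db\Psi|\le\frac13|\dz\Psi|$. By invariance of domain, $\Psi$ is a quasi-conformal homeomorphism onto an open set, which lies in $B_1$ if $r$ is small. By \eqref{e:dsigma}, for bounded $z\neq0$ we have $|\sigma(\rho z)-\sigma(\rho)|\le o(1)\big(\pi+|\log|z||\big)$ as $\rho\to0$, which gives \eqref{e:weak}.

Finally, in case (c) we have $\Psi(z)/z=e^{\sigma(z)-\sigma_0}\to1$, which is \eqref{e:strong}. Also $|z|^{1-k/2}|Q|=e^{\Re s/2}$ has a finite positive limit, and $|\nabla U|/|Q|\to1$ by \eqref{e:P}.
\end{proof}

\section{A logarithmic branch point via the hodograph transform}

The example is obtained by Chaplygin's classical method of separating variables in the plane of the gradient.

\begin{proof}[\bf Proof of Theorem~\ref{t:example}]
Fix $t_0<0$ with $|t_0|$ large. For $t\le t_0$ set
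\[
\ell(t):=\frac{\sin t}{|t|^{1/2}}-\frac1{6|t|},\qquad\lambda:=3+\ell,\qquad\kappa:=\frac{\lambda'+\lambda^2-\lambda}{9-\lambda},\qquad A(t):=\exp\int_{t_0}^t\lambda.
\]
As $t\to-\infty$ we have $\ell,\ell'\to0$, $\kappa\to1$ and $A\asymp e^{3t}|t|^{1/6}$. Moreover,
\[
\kappa-1=\frac{\ell'}{6-\ell}+\ell+\frac{\ell^2}3+O(|\ell|^3)=\frac{\ell'}{6-\ell}+\frac{\sin t}{|t|^{1/2}}-\frac{\cos2t}{6|t|}+O(|t|^{-3/2}),
\]
so the improper integral $\gamma(t):=\int_{-\infty}^t(\kappa-1)$ converges.

Write $p=e^{t+i\theta}$, and let $\F$ be a radial function with $\nabla\F(p)=e^{\gamma(t)}p$ for $t\le t_0$, extended in a $C^2$ way to larger $|p|$. In the polar frame $\nabla^2\F=e^\gamma\operatorname{diag}(\kappa,1)$, which tends to $\mathrm{Id}$ as $p\to0$. Thus $\F\in C^2(\R^2)$ and \eqref{e:F} holds.

Let $W(p):=A(t)\cos3\theta$. In the polar frame, the diagonal entries of $\nabla^2W$ are $e^{-2t}(\lambda'+\lambda^2-\lambda)W$ and $e^{-2t}(\lambda-9)W$. By the choice of $\kappa$,
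\begin{equation}\label{e:leg}
\operatorname{tr}\big(\nabla^2\F\,\operatorname{cof}\nabla^2W\big)=0.
\end{equation}
The map $z=\nabla W(p)$ is given by
\[
\log z=2(t-i\theta)+E(t,\theta),\qquad E:=\log A-3t+\log\big(3+\ell\,e^{3i\theta}\cos3\theta\big).
\]
The gradient of $E$ is uniformly small, and $E$ is real for $\theta=0$ and for $\theta=-\pi/2$. If we extend $E$ by $E(t_0,\theta)$ for $t>t_0$, the contraction principle shows that $2(t-i\theta)+E$ is a bi-Lipschitz homeomorphism of the plane. It maps these two lines onto the lines of height $0$ and $\pi$. Hence $\nabla W$ is a diffeomorphism from the sector $\{t<t_0,\ -\pi/2\le\theta\le0\}$ onto a punctured neighborhood of $0$ in $\{y\ge0\}$, and $|z|\asymp e^{2t}|t|^{1/6}$.

Define $U(0):=0$ and
\[
U(z):=p\cdot z-W(p)=(\lambda-1)A\cos3\theta.
\]
Then $\nabla U=p$ and $\nabla^2U=(\nabla^2W)^{-1}$. So $U$ is $C^1$ up to the origin, $\nabla U(0)=0$, and \eqref{e:leg} becomes \eqref{e:pde}. On the positive axis $\theta=0$, so $U>0$ and $\F_2(p)=0$. On the negative axis $\theta=-\pi/2$, so $U=0$ and $\F_2(p)<0$. Thus \eqref{e:bc} holds, and $U(rz)/r$ is a solution in the unit half-disk for small $r$. We have $|U|\le3A$ everywhere and $U\ge A$ on the positive axis, while $A\asymp|z|^{3/2}|\log|z||^{-1/12}$. This gives the stated growth.

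Suppose now that $U=\Re\big(\Phi(\Psi)^{1/2}\big)$, where $\Phi(\zeta)=b\zeta^j+O(\zeta^{j+1})$ with $b\ne0$ and $j\ge1$, and where $\Psi$ satisfies \eqref{e:strong}. Then $|U|=|\Re(b^{1/2}z^{j/2})|+o(|z|^{j/2})$, so $\sup_{B_\rho^+}|U|\asymp\rho^{j/2}$. This is impossible for every $j$.
\end{proof}

\end{document}
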